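\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title[Regularity bounds for scrolls]{Castelnuovo-Mumford regularity bounds for scrolls that decrease with the genus}
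\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth scroll $X\subseteq\PP^r$ of dimension $n\geq 2$, codimension $e$ and degree $d$ over a curve of genus $g\geq1$ satisfies $\reg(X)\leq d-e+1-\max\{n-2,\min\{g,e-n\}\}$. In particular $\reg(X)\leq d-e+1-g$ when $e>2g$. For $d>3g(e+1)$ we obtain $\reg(X)\leq d-e+1-\min\{g+n-1,e-1\}$. Both bounds are attained, and both hold in every characteristic. We also determine the scrolls of regularity $d-e+1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field $k$ is algebraically closed, of any characteristic. The \emph{Castelnuovo-Mumford regularity} $\reg(X)$ of a projective variety $X\subseteq\PP^r$ is the least $m$ for which $X$ is \emph{$m$-regular}, that is, $H^i(\PP^r,\sI_X(m-i))=0$ for $i>0$. For $X$ non-degenerate of degree $d$ and codimension $e$, Eisenbud-Goto \cite{EG} proposed the bound $\reg(X)\leq d-e+1$. It holds for curves \cite{GLP} and for smooth complex surfaces \cite{L}, and it fails for some singular varieties \cite{MP}. For curves, the genus improves it. Noma \cite{N} showed that a curve of arithmetic genus $g$ satisfies
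\begin{equation}\label{eq:noma}
\reg(X)\leq d-e+1-\min\{g,e-1\},
\end{equation}
unless it is embedded by a complete linear system of degree at least $2g+2$.

For scrolls of dimension $n\geq2$ over a curve of genus $g$, the genus enters the bounds in the literature with the opposite sign. The bound $d-e+1$ for $g=0$ is due to Bertin \cite{B}; see also \cite{KEP}. Niu-Park \cite{NP} found a gap in her argument for $g>0$ and proved $\reg(X)\leq d-e+1+g(e-1)$. In characteristic zero, Rathmann \cite{R2} obtained $\reg(X)\leq d-e+1+g(n-2)$, and Kwak-Park \cite{KJP} proved $\reg(\sO_X)\leq d-e$. In this paper we show that for scrolls, as for curves, the genus pushes the regularity below $d-e+1$.

Let $C$ be a smooth projective curve of genus $g$ and $E$ a vector bundle of rank $n$ and degree $d$ on $C$. If a subspace $V\subseteq H^0(C,E)$ embeds $X=\PP(E)$ in $\PP^r=\PP(V)$ with codimension $e=r-n\geq1$, we call $X$ a \emph{scroll over $C$}. When $g\geq1$, one always has $e\geq n$. Our main results are the next two theorems.

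\begin{theorem}\label{main1}
Let $X\subseteq\PP^r$ be a scroll of dimension $n\geq2$, codimension $e$ and degree $d$ over a curve of genus $g\geq1$. Then
$$\reg(X)\leq d-e+1-\max\bigl\{n-2,\ \min\{g,e-n\}\bigr\}.$$
In particular, $\reg(X)\leq d-e+1-g$ whenever $e\geq n+g$ or $e>2g$.
\end{theorem}

\begin{theorem}\label{main2}
Let $X\subseteq\PP^r$ be a scroll of dimension $n\geq1$, codimension $e$ and degree $d>3g(e+1)$ over a curve of genus $g\geq1$. Then
$$\reg(X)\leq d-e+1-\min\{g+n-1,\ e-1\}.$$
\end{theorem}

The bound in Theorem \ref{main1} is attained by surface scrolls over every smooth plane curve of positive genus. The bound in Theorem \ref{main2} is attained for all large $d$ by curves, by surface scrolls of every genus, and by elliptic scrolls of every dimension (Remark \ref{rem:sharp}). For each $g$, the two theorems extend \eqref{eq:noma} to all scrolls of dimension $n\geq 2$, except possibly for finitely many triples $(n,d,e)$ which we do not settle (Remark \ref{rem:open}). We can also identify the scrolls that reach the Eisenbud-Goto value.

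\begin{corollary}\label{cor}
A scroll $X$ of dimension $n\geq2$ satisfies $\reg(X)\leq d-e$ except in the following cases, in which $\reg(X)=d-e+1$:
\begin{itemize}
\item[(i)] $g=0$ and $d\leq e+2$;
\item[(ii)] $g=0$ and there is a line $\ell\subseteq\PP^r$ with a surjection $\sI_X\to\sO_\ell(-(d-e+1))$.
\end{itemize}
\end{corollary}

For $\ell\not\subseteq X$, the condition in (ii) says that $\ell$ is a $(d-e+1)$-secant line.

Our starting point is the construction of \cite{GLP}, as adapted to scrolls in \cite{B} and \cite{NP}. One divides the section module of a line bundle $A$ pulled back from $C$ by a single section, and gets a module supported on disjoint rulings. We bound the regularity of such modules by a Koszul complex with excess homology. This reduces Theorem \ref{main2} to a vanishing statement on $C$. For Theorem \ref{main1} we take $A$ of small degree, as Noma does for curves. It was observed in \cite[Remark 3.3]{NP} that his choice does not carry over to scrolls. Instead of removing rulings from $A$, we take $\deg A=g$ and impose vanishing at general \emph{points} of $X$.

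Section \ref{prelimsec} contains the lemmas on vector bundles and on linearly presented modules. The results above are proved in Section \ref{proofsec}.

\section{Preliminaries}\label{prelimsec}

\noindent Fix a scroll $X=\PP(E)\subseteq\PP(V)$ with projection $t\colon X\to C$ and rulings $X_x=t^{-1}(x)$, and put $S=\Sym^\bullet V$. We say that $X$ is \emph{$m$-normal} if $S_m\to H^0(C,\Sym^mE)$ is onto. Since $H^i(X,\sO_X(m))=0$ for $i\geq2$ and $m\geq1-n$, we have for $b\geq2$
\begin{equation}\label{eq:reg}
X\text{ is $b$-regular}\iff X\text{ is $(b-1)$-normal and }H^1(C,\Sym^{b-2}E)=0.
\end{equation}

Let $M$ be the kernel of $V\otimes\sO_C\to E$. It has rank $e+1$ and degree $-d$, and there are exact Koszul complexes
\begin{equation}\label{eq:kos}
\cdots\longrightarrow\wedge^2M\otimes S_{m-2}\longrightarrow M\otimes S_{m-1}\longrightarrow\sO_C\otimes S_m\longrightarrow\Sym^mE\longrightarrow0.
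\end{equation}
We represent points and linear subspaces of $\PP^r$ by vectors and subspaces of $V^*$. Thus $X_x$ corresponds to $E_x^*$. Its ideal is generated by $M_x\subseteq V$, so $M_x$ generates the bundle $E(-x)$.

A nonzero $z\in V^*$ gives a section of $M^*$, whose zero scheme is the fibre of $X\to\PP^r$ over $z$. Hence
\begin{equation}\label{eq:emb}
\text{no nonzero $z\in V^*$ vanishes, as a section of $M^*$, on a divisor of degree $2$.}
\end{equation}
For a subspace $\Sigma\subseteq V^*$, let $F_\Sigma\subseteq M^*$ be the subbundle that it generates generically, and set
$$f(\Sigma)=2\rk F_\Sigma-\dim\Sigma.$$
Then $f(V^*)=e-n+1$ and
\begin{equation}\label{eq:sub}
f(\Sigma+\Sigma')+f(\Sigma\cap\Sigma')\leq f(\Sigma)+f(\Sigma').
\end{equation}
We call $\Sigma$ \emph{admissible} if $f(\Sigma')>f(\Sigma)$ for all $\Sigma'\supsetneq\Sigma$.

\begin{lemma}\label{lem:two}
Assume $g\geq1$. Let $G\neq0$ be a vector bundle on $C$ and $U\subseteq H^0(C,G)$ a subspace with $\dim U\geq2\rk G$. Then some nonzero element of $U$ vanishes on a divisor of degree $2$.
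\end{lemma}

\begin{proof}
Otherwise $U\to H^0(G|_{x+y})$ is bijective for all $x,y\in C$. The elements of $U$ vanishing at $y$ then trivialize $G(-y)$. So $G\simeq\sO_C(y)^{\oplus\rk G}$ for every $y$, which forces $g=0$.
\end{proof}

\begin{lemma}\label{lem:fil}
\begin{enumerate}
\item Every quotient bundle of $M^*$ has a filtration whose quotients are line bundles of positive degree.
\item If $g\geq1$, then the zero subspace is admissible. In particular $e\geq n$.
\item If $g\geq1$, then $M^*$ has a filtration as in $(1)$ with at least $n$ quotients of degree $\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) (cf. \cite[Lemma 1.7]{GLP}) A nonzero quotient $G$ is generated by $V^*=\sum_xE_x^*$. So some $z\in E_x^*$ gives a nonzero section of $G$, and it vanishes at $x$. Divide by the line subbundle that it spans, and repeat.

(2) Apply Lemma \ref{lem:two} and \eqref{eq:emb} to $\Sigma\subseteq H^0(F_\Sigma)$.

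(3) Starting from $\Sigma_0=0$, we construct admissible subspaces $\Sigma_i$ with $f(\Sigma_i)=i$. If $\Sigma_i\neq V^*$, choose a point $p\in X$ outside $\Sigma_i$ and put $\Sigma'=\Sigma_i+kp$. By admissibility $f(\Sigma')=i+1$, and $F_{\Sigma'}/F_{\Sigma_i}$ is a line bundle of positive degree. Let $\Sigma_{i+1}\supseteq\Sigma'$ be maximal with $f(\Sigma_{i+1})=i+1$. It is admissible.

Consider any subbundle $F$ with $F_{\Sigma'}\subseteq F\subsetneq F_{\Sigma_{i+1}}$. The space $\Sigma_{i+1}\cap H^0(F)$ strictly contains $\Sigma_i$, so its dimension is at most $2\rk F-i-1$. Hence Lemma \ref{lem:two} applies to the image of $\Sigma_{i+1}$ in $H^0(F_{\Sigma_{i+1}}/F)$, and $F_{\Sigma_{i+1}}/F$ has a line subbundle of degree $\geq2$. Therefore $F_{\Sigma_{i+1}}/F_{\Sigma'}$ is filtered by line bundles of degree $\geq2$. We reach $V^*$ after $e-n+1$ steps, so at most $e-n+1$ of the $e+1$ quotients have degree $1$.
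\end{proof}

We also use the general position lemma: a general hyperplane section of a smooth non-degenerate curve is reduced and in linearly general position. In positive characteristic this follows from \cite[Lemma 1.1]{R1} and \cite[Theorem IV.3.9]{H}. Applied to a general curve section of $X$, it shows that
\begin{equation}\label{eq:gp}
\text{the span of $l\leq e$ general points of $X$ meets $X$, as a scheme, only in these points.}
\end{equation}

For a vector bundle $G\neq0$ on $C$, let $\tau(G)$ be the least integer $b$ such that $H^0(C,G\otimes\xi)=0$ for a general line bundle $\xi$ of degree $g-1-b$. By Riemann-Roch, $\tau(G)\geq\deg G/\rk G$. For a line bundle $L$ we have $\tau(L)=\deg L$ and $\tau(G\otimes L)=\tau(G)+\deg L$. The value of $\tau$ on an extension is at most the larger of its values on the two ends.

\begin{lemma}\label{lem:tau}
Let $G\neq0$ be a quotient bundle of $M^*$. Suppose that, for general $\xi$ of degree $g-2$, the sections of $G\otimes\xi$ generate a subsheaf of rank at least $\theta$. Then $\tau(G)\leq\deg G-\rk G+2-\theta$.
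\end{lemma}

\begin{proof}
By Lemma \ref{lem:fil}(1), $H^1(G\otimes\xi)=0$, so $h:=h^0(G\otimes\xi)=\deg G-\rk G$. Vanishing at a general point imposes at least $\theta$ conditions. Each further general point imposes at least one more, as long as sections remain. So no nonzero section vanishes at $1+h-\theta$ general points.
\end{proof}

The last lemma concerns modules with a linear presentation. When the support in $\PP^r$ is finite, such bounds come from the Buchsbaum-Rim complex (cf. \cite{CFN}). The use of determinants in (3) follows \cite{L}.

\begin{lemma}\label{lem:lin}
Let $N$ be the cokernel of a graded map $W\otimes S(-1)\to U\otimes S$, where $a=\dim U\geq1$. Let $X_i\subseteq\PP^r$ be disjoint linear subspaces of dimension $s$, with ideals $I_i$. Assume that $\widetilde N=\bigoplus\sF_i$, where $\sF_i\neq0$ is $\sO_{X_i}$, $\sO_{X_i}(1)$, or $\sI_{p_i/X_i}(1)$ for a point $p_i\in X_i$. Let
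$$\gamma_i\colon N\longrightarrow\Gamma_i=\bigoplus_{m\geq0}H^0(\sF_i(m))$$
be the natural maps, and put $\gamma=(\gamma_i)\colon N\to\bigoplus\Gamma_i$. Then:
\begin{enumerate}
\item $\gamma$ is surjective in degrees $\geq a-1$;
\item $\bigcap_i I_i^s\ker\gamma_i$ is zero in degrees $\geq a$;
\item if $\sF_i=\sO_{X_i}$ for all $i$, then $\gamma$ is injective in degrees $\geq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\PP^r\times\PP(U)$, the presentation defines a map $W\otimes\sO(-1,-1)\to\sO$. Its zero scheme $Z$ is the disjoint union of the schemes $Z_i=\PP(\sF_i)$, and $Z_i$ is $X_i$ or its blow-up at a point. Let $\sK$ be the Koszul complex of this map. Its homology sheaves $\sH_j$ are $\sO_Z$-modules, and $\sH_0=\sO_Z$. The map $\gamma$ factors through the $S$-module $T=\bigoplus_{m\geq0}\mathbb H^0(\sK(m,1))$.

Let $m\geq0$. The term $\sK_j(m,1)=\wedge^jW\otimes\sO(m-j,1-j)$ has no higher cohomology for $j\leq1$, and no cohomology for $2\leq j\leq a$. For $j>a$ it has cohomology only in degree $a-1$ or $a-1+r$, and the latter requires $j\geq m+r+1$. So the terms with $j\geq2$ contribute only in total degrees $\leq\max\{-2,a-m-2\}$. It follows that $N_m\to T_m$ is surjective for $m\geq a-1$ and bijective for $m\geq a$.

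Now use the spectral sequence $H^q(\sH_j(m,1))\Rightarrow\mathbb H^{q-j}(\sK(m,1))$. Restricting $\sK$ to neighbourhoods of the $Z_i$ gives a decomposition $T=\bigoplus T^{(i)}$. The kernel of $T^{(i)}\to\Gamma_i$ has a filtration whose quotients are subquotients of
\begin{equation}\label{eq:pieces}
\bigoplus_{m\geq 0}H^j(Z_i,\sH_j(m,1)),\qquad1\leq j\leq s.
\end{equation}
These modules are killed by $I_i$. So $I_i^s\ker\gamma_i$ maps to zero in $T^{(i)}$, which proves (2).

No proper subspace of $H^0(\sF_i)$ generates $\sF_i$, and $\Gamma_i$ is generated in degree $0$. So $\gamma_i$ is onto, and hence so is $T^{(i)}\to\Gamma_i$. This proves (1).

In case (3), $Z_i=X_i\times\{\mathrm{pt}\}$. As $Z$ is smooth, $\sH_j(m,1)|_{Z_i}=(\wedge^j\sE)(m-j)$, where $\sE$ is defined by the exact sequence
$$0\longrightarrow\sE\longrightarrow W\otimes\sO_{X_i}\longrightarrow\sN^*_{Z_i}(1,1)=\sO_{X_i}^{\,r-s}\oplus\sO_{X_i}(1)^{a-1}\longrightarrow0.$$
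Splitting off the trivial summand and dualizing gives $0\to\sO(-1)^{a-1}\to\sO^w\to\sE^*\to0$ for some $w$. Thus $\wedge^q\sE^*$ has a resolution whose $h$-th term is $\wedge^{q-h}\sO^w\otimes D^h(\sO(-1)^{a-1})$, where $D^h$ is the divided power. So $\wedge^q\sE^*$ is $0$-regular, and $\wedge^j\sE=(\wedge^{\rk\sE-j}\sE^*)(1-a)$ is $(a-1)$-regular. The modules \eqref{eq:pieces} therefore vanish in degrees $m\geq a-1$, and (3) follows.
\end{proof}

\section{Proof of the main results}\label{proofsec}

\noindent We keep the notation of Section \ref{prelimsec}. The first proposition extends to scrolls the criterion that \cite{GLP} gives for curves.

\begin{proposition}\label{prop:glp}
Every scroll satisfies $\reg(X)\leq\tau(\wedge^2M^*)$. In particular, if $M^*$ is filtered, in some order, by line bundles of degrees $\delta_1\geq\dots\geq\delta_{e+1}$, then
\begin{equation}\label{eq:filbound}
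\reg(X)\leq\delta_1+\delta_2=d-e+1-\sum_{i\geq3}(\delta_i-1).
\end{equation}
\end{proposition}

\begin{proof}
Put $b=\tau(\wedge^2M^*)$, so that $b\geq2d/(e+1)\geq2$. Let $D=\sum x_i$ be a general effective divisor of degree $b+g-1$, and $A=\sO_C(D)$. By Serre duality, $H^1(\wedge^2M\otimes A)=0$. The contractions $V^*\otimes\wedge^2M\to M$ and $V^*\otimes M\to\sO_C$ are onto. Hence $H^1(M\otimes A)=H^1(A)=0$ and $h^0(A)=b$.

By \eqref{eq:kos}, $H^1(A\otimes\Sym^mE)=0$ for $m\geq0$, and $R=\bigoplus_{m\geq0}H^0(A\otimes\Sym^mE)$ has a presentation
$$H^0(M\otimes A)\otimes S(-1)\longrightarrow H^0(A)\otimes S\longrightarrow R\longrightarrow0.$$
Let $N$ be the quotient of $R$ by the submodule generated by the section defining $D$. It has a linear presentation with $b-1$ generators, and $\widetilde N=\bigoplus\sO_{X_{x_i}}$. The map $N_m\to H^0(\widetilde N(m))$ has kernel $H^1(\sI_X(m))$ and cokernel $H^1(\Sym^mE)$. So $X$ is $b$-regular by Lemma \ref{lem:lin}(1), (3) and \eqref{eq:reg}. For the last assertion, $\wedge^2M^*$ is filtered by line bundles of degrees $\delta_i+\delta_j$ with $i<j$.
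\end{proof}

To bring in the genus, we need to know when general points of $X$ span an admissible subspace. By \eqref{eq:gp}, the span $P$ of $l\leq e$ general points has $\rk F_P=\dim P=f(P)=l$.

\begin{proposition}\label{prop:adm}
Assume $g\geq1$, $n\geq2$ and $l\leq e-n$. Then $l$ general points of $X$ span an admissible subspace, unless $E\simeq L^{\oplus n}$ for a line bundle $L$ embedding $C$ as a plane curve.
\end{proposition}

\begin{proof}
Let $l$ be minimal such that admissibility fails. Then $l\geq1$ by Lemma \ref{lem:fil}(2). Fix general points $p_1,\dots,p_{l-1}$, with admissible span $P'$. Let $E'\subseteq E$ be the subsheaf generated by $P'^\perp\subseteq V$. Then $X'=\PP(E')$ is birational to $X$, and the projection from $P'$ is a morphism on $X'$.

Call $\Sigma\supseteq P'$ \emph{tight} if $f(\Sigma)=l$ and $\dim\Sigma>l$. Then $\dim\Sigma=l+2m$ and $\rk F_\Sigma=l+m$ for some $m\geq1$. The preimage $Y_\Sigma\subseteq X'$ of the linear space $\Sigma/P'$ meets each ruling in a linear space of dimension at least $m-1$. We have the following facts.
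\begin{itemize}
\item The tight subspaces of a given dimension form a closed subset of the Grassmannian, because $P'$ is admissible.
\item $V^*$ is not tight, because $f(V^*)>l$.
\item The $Y_\Sigma$ cover $X'$, by the choice of $l$.
\item If $Y_\Sigma$ meets $Y_{\Sigma'}$, then $\Sigma\cap\Sigma'\supsetneq P'$, so $\Sigma+\Sigma'$ is tight by \eqref{eq:sub}.
\end{itemize}

Take the largest value of $\dim\Sigma$ for which the $Y_\Sigma$ cover $X'$. Let $X^\circ\subseteq X'$ be the dense open set of points lying on no $Y_\Sigma$ with $\Sigma$ of larger dimension. From now on we consider only tight subspaces of the chosen dimension. By the last fact, each $p\in X^\circ$ lies on exactly one $Y_\Sigma$. We write it as $Y_p=Y_{\Sigma_p}$, and it is disjoint from all the other $Y_\Sigma$.

Let $J$ be the component of $\{(p,\Sigma)\mid p\in Y_\Sigma\}$ that dominates $X'$. Its projection $\pi$ to $X'$ is bijective over $X^\circ$, and its projection $\psi$ to the Grassmannian is not constant. Let $\Delta$ be the divisor class $\pi_*\psi^*H$, where $H$ is a Pl\"ucker hyperplane. If $H$ avoids $\Sigma_p$, then $\pi_*\psi^*H$ is effective and disjoint from $Y_p$. We may choose such an $H$ so that $\pi_*\psi^*H$ passes through any given point of $X^\circ\setminus Y_p$. Hence, for an irreducible curve $\Gamma$ through $p\in X^\circ$,
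\begin{equation}\label{eq:num}
\Gamma\subseteq Y_p\iff\Delta\cdot\Gamma=0.
\end{equation}

If the lines in the rulings had $\Delta$-degree $0$, then $Y_p$ would contain a ruling, and so would meet every $Y_\Sigma$. Therefore $Y_p$ meets the ruling through $p$ only in $p$. Thus $m=1$, and $Y_p$ contains a unique section $\Gamma_p$ of $X'\to C$. This section passes through $p$ and corresponds to a line subbundle $L_p^{-1}\subseteq E'^*$.

The rational map $J\dashrightarrow\Pic(C)$ given by $L_p$ factors through $X'$, after composing with a power of Frobenius if $\operatorname{char}k>0$. So it is constant along the rulings. It is also constant along each $\Gamma_p$. Hence $L_p=L$ does not depend on the general point $p$.

The evaluation map $\Hom(L^{-1},E'^*)\otimes L^{-1}\to E'^*$ is thus generically onto. By \eqref{eq:num}, a general $\phi\in\Hom(L^{-1},E'^*)$ defines one of the sections $\Gamma_p$. Suppose that some $\phi'\neq0$ vanished at a point. Then $\phi$ and $\phi+c\phi'$, for general $c\in k$, would define two distinct such sections that meet, which is impossible. So the evaluation map is injective on every fibre, and $E'\simeq L^{\oplus n}$.

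If $l=1$, then $E'=E$ and $\Gamma_p$ lies in the plane $\Sigma_p$. This is the exceptional case. Suppose $l\geq2$. Define $E''$ like $E'$, using only $p_1,\dots,p_{l-2}$, and put $x=t(p_{l-1})$. By \eqref{eq:gp}, $E''/E'$ has length one and is supported at $x$. So $E''\simeq L(x)\oplus L^{\oplus(n-1)}$. Since $n\geq2$, the bundle $E''$ determines $L$ and $L(x)$, and hence $\sO_C(x)$. But $E''$ does not depend on $p_{l-1}$, and this contradicts $g\geq1$.
\end{proof}

\begin{proposition}\label{prop:strip}
Assume $n\geq2$ and $1\leq l\leq\min\{g,e-n\}$. If $l$ general points $p_1,\dots,p_l\in X$ span an admissible subspace $P$, then $\reg(X)\leq d-e+1-l$.
\end{proposition}

\begin{proof}
Complete the points $x_i=t(p_i)$ to a general divisor $D=x_1+\dots+x_g$, and put $A=\sO_C(D)$ and $X_i=X_{x_i}$. Then $h^0(A)=1$ and $h^1(A)=0$, so $H^1(A\otimes\Sym^mE)=0$ for $m\geq0$. There is a basis $\eta_1,\dots,\eta_g$ of $H^0(\omega_C)$ such that $\eta_i$ vanishes on $D-x_i$ but not at $x_i$.

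Let $N$ be the quotient of $\bigoplus_{m\geq0}H^0(A\otimes\Sym^mE)$ by the image of $S$. Then $\widetilde N=\bigoplus\sO_{X_i}$ and
$$N_m=H^1\bigl(A\otimes\ker(\sO_C\otimes S_m\to\Sym^mE)\bigr).$$
Since $H^1$ is right exact on $C$, the complex \eqref{eq:kos} gives a presentation
$$H^1(\wedge^2M\otimes A)\otimes S(-2)\longrightarrow H^1(M\otimes A)\otimes S(-1)\longrightarrow N\longrightarrow0.$$
We have $\dim N_1=h^0(A\otimes E)-\dim V=d-e-1$ and $N_1^*=H^0(M^*\otimes\omega_C(-D))$. For $z\in E_{x_i}^*$, the element $\eta_iz\in N_1^*$ sends $\varphi\in H^0(A\otimes E)$ to $\pm\operatorname{Res}_{x_i}(\eta_i\langle z,\varphi\rangle)$. So it is evaluation at the point $z\in X_i$.

Evaluation at the $p_i$ gives a map
$$N\longrightarrow N''=\bigoplus_{i\leq l}(S/I_{p_i})_{\geq1}\simeq\bigoplus_{i\leq l}(S/I_{p_i})(-1).$$
Let $N'$ be its kernel, and put $a=d-e-1-l$.

\medskip
\emph{Step 1: $N\to N''$ is onto, and $N'(1)$ has a linear presentation with $a$ generators.}
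By the long exact sequence of $\Tor$, it suffices to show that $\Tor_j(N,k)\to\Tor_j(N'',k)=\bigoplus_i\wedge^j(p_i^\perp)$ is onto for $j\leq2$. The natural map $\wedge^{j+1}M\to\wedge^jV\otimes M$ sends $H^1(\wedge^{j+1}M\otimes A)$ to Koszul cycles in $\wedge^jV\otimes N_1$, and so to $\Tor_j(N,k)$. The composite with the map to $\Tor_j(N'',k)$ has transpose
$$\mu_j\colon\bigoplus_{i\leq l}\wedge^j(V^*/kp_i)\longrightarrow H^0(\wedge^{j+1}M^*\otimes\omega_C(-D)),\qquad(\alpha_i)\longmapsto\sum_i\eta_i\,p_i\wedge\alpha_i.$$
We show that $\mu_j$ is injective.

Write $V^*=P\oplus Q$ and $G=M^*/F_P$. By admissibility, every nonzero subspace $\Sigma\subseteq Q$ generates a subsheaf of $G$ of rank greater than $\frac12\dim\Sigma$. Hence $Q\to H^0(G)$ is injective.

The map $\wedge^2Q\to H^0(\wedge^2G)$ is injective too. Indeed, a nonzero element of its kernel is a non-degenerate alternating form on $\Sigma^*$ for some $\Sigma\subseteq Q$. The image of $G_x^*\to\Sigma^*$ is then isotropic for all $x$, so it has dimension at most $\frac12\dim\Sigma$, a contradiction.

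Consequently, for $\beta,\beta'\in Q$ and $i\neq h$,
\begin{equation}\label{eq:pencil}
\eta_i\beta=\eta_h\beta'\text{ in }H^0(G\otimes\omega_C)\ \Longrightarrow\ \beta=\beta'=0.
\end{equation}
This holds because the relation forces $\beta\wedge\beta'=0$ in $\wedge^2Q$, while $\eta_i/\eta_h$ is not constant.

Now let $(\alpha_i)\in\ker\mu_2$, and write
$$\alpha_i=\bar\alpha_i+\sum_{h\neq i}p_h\wedge\beta_{ih}+\sum_{h<h',\ h,h'\neq i}c_{ihh'}\,p_h\wedge p_{h'},\qquad\bar\alpha_i\in\wedge^2Q,\ \ \beta_{ih}\in Q,\ \ c_{ihh'}\in k.$$
Filter $\wedge^3M^*$ with quotients $\wedge^qF_P\otimes\wedge^{3-q}G$, and note that the $p_i$ form a basis of $F_P$ at the generic point. The quotient with $q=1$ shows that $\bar\alpha_i$ vanishes in $\wedge^2G$, so $\bar\alpha_i=0$. The quotient with $q=2$ then gives $\eta_i\beta_{ih}=\eta_h\beta_{hi}$, so $\beta_{ih}=0$ by \eqref{eq:pencil}. The quotient with $q=3$ gives linear relations among the $\eta_i$ with coefficients $\pm c_{ihh'}$, so these vanish as well. The same computation, with fewer terms, applies to $\mu_0$ and $\mu_1$.

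\medskip
\emph{Step 2: the size of $a$.}
Fix $i\leq g$. The subspace $\eta_iE_{x_i}^*$ and the elements $\eta_hp_h$, for $h\leq l$ and $h\neq i$, are independent in $N_1^*$. Indeed, if $\eta_iz$ occurs in a relation, then $z$ vanishes in $G$. So $z\in P\cap E_{x_i}^*$, and we conclude by \eqref{eq:gp} and the injectivity of $\mu_0$.

Taking $i=1$ gives $a\geq n-1$. If $g\geq2$, choose $z\in E^*_{x_2}\setminus P$. By \eqref{eq:pencil}, $\eta_2z$ is independent of the elements just listed for $i=1$. So $a\geq n$ when $g\geq2$.

\medskip
\emph{Step 3: $H^1(\Sym^aE)=0$.}
The sheaf $\widetilde{N'}$ is the sum of the $\sI_{p_i/X_i}$ for $i\leq l$ and the $\sO_{X_i}$ for $i>l$. So Lemma \ref{lem:lin} applies to $N'(1)$, with $s=n-1$. By part (1), $N'_a\to H^0(\widetilde{N'}(a))$ is onto. Since $N_a\to N''_a$ is onto, so is $N_a\to H^0(\widetilde N(a))$. The cokernel of the latter map is $H^1(\Sym^aE)$.

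\medskip
\emph{Step 4: $X$ is $(a+1)$-normal.}
Put $m=a+1\geq n$ and take $\varphi\in H^0(\Sym^mE)$. Its class $[\varphi]\in N_m$ lies in $N'_m$, and we must show that it is zero. Let $N^i\subseteq N$ consist of the elements whose restriction to $X_i$ vanishes. By Lemma \ref{lem:lin}(2), it suffices to prove that
\begin{equation}\label{eq:goal}
[\varphi]\in I_i^{n-1}(N^i\cap N')\quad\text{for each }i.
\end{equation}

Fix $i$, and write $x=x_i$ and $I=I_i$. For $j\leq m$, the forms in $M_x^jS_{m-j}$ generate $(\Sym^mE)(-jx)$. Subtracting an element of $S_m$ does not change $[\varphi]$, so we may assume that $\varphi$ vanishes on the divisor $(n-1)x$. For $j\geq-1$, set
$$\sE_j=\Sym^{m-n+1+j}E\otimes A(-(j+1)x).$$
Then $\varphi\in H^0(\sE_{n-1})$. Since $M_x$ generates $E(-x)$, the Koszul sequences
$$\wedge^2M_x\otimes\sE_{j-1}\longrightarrow M_x\otimes\sE_j\longrightarrow\sE_{j+1}\longrightarrow0\qquad(j\geq0)$$
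are exact. Every $\sE_j$ is a quotient of a sum of copies of $\sE_{-1}=\Sym^{m-n}E\otimes A$, so $H^1(\sE_j)=0$. It follows that $H^0(\sE_{n-1})=M_x^{n-1}H^0(\sE_0)$. As $H^0(\sE_0)$ maps into $N^i$, we get $[\varphi]\in I^{n-1}N^i$.

By the independence in Step 2, there is an exact sequence
$$0\longrightarrow N^i\cap N'\longrightarrow N^i\longrightarrow\overline N=\bigoplus_{h\leq l,\ h\neq i}(S/I_{p_h})(-1)\longrightarrow0.$$
Thus \eqref{eq:goal} follows once $\Tor_1(\overline N,S/I^{n-1})_m=0$. If $g=1$, then $\overline N=0$. If $g\geq2$, then $m\geq n+1$. So it is enough to see that, for a point $p\notin X_i$, the module
$$\Tor_1(S/I_p,S/I^{n-1})=\ker(I^{n-1}/I_pI^{n-1}\to S/I_p)$$
is concentrated in degree $n-1$. Choose a basis $y_0,\dots,y_e$ of $M_x$ with $y_1,\dots,y_e\in I_p$. Then $I^{n-1}/I_pI^{n-1}$ is generated over $S/I_p=k[y_0]$ by the monomials of degree $n-1$ in the $y_j$. All of them except $y_0^{n-1}$ are killed by $y_0$, which proves the claim.

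Steps 3 and 4, together with \eqref{eq:reg}, show that $X$ is $(a+2)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{lem:fil}(3) and \eqref{eq:filbound} give $\reg(X)\leq d-e+1-(n-2)$. So we may assume that $l=\min\{g,e-n\}\geq n-1$. Propositions \ref{prop:adm} and \ref{prop:strip} then prove the theorem, unless $E\simeq L^{\oplus n}$ where $L$ embeds $C$ as a plane curve of some degree $\delta\geq3$. In that case
$$3n=h^0(E)\geq\dim V=e+n+1\geq2n+l+1\geq3n.$$
So $l=n-1$, $e=2n-1$, and $X$ is the Segre product $C\times\PP^{n-1}\subseteq\PP^{3n-1}$. It is projectively normal because the plane curve is, and $H^1(\Sym^{\delta-2}E)=0$. Hence $\reg(X)\leq\delta\leq n\delta-3n+3=d-e+1-l$.

Finally, if $e>2g$, then either $n-2\geq g$ or $e-n\geq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Construct subbundles $0=F_0\subset F_1\subset\dots\subset F_{e+1}=M^*$ by taking $L_{i+1}=F_{i+1}/F_i$ to be a line subbundle of maximal degree in $G_i=M^*/F_i$. For $x\in C$ we have $\chi(M^*(-(2g+1)x))=d-3g(e+1)>0$, so $\delta:=\deg L_1\geq2g+1$.

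We check by induction that $\deg F_i\geq2i$. If $\deg F_i>2i$, it suffices that $\deg L_{i+1}\geq1$, which holds by Lemma \ref{lem:fil}(1). If $\deg F_i=2i$, then $\chi(G_i(-2x))=d-2i-(e+1-i)(g+1)>0$, so $\deg L_{i+1}\geq2$.

Let $\Sigma_x\supseteq E_x^*$ be the kernel of $V^*\to G_1|_x$. It has dimension $n+1$. We claim that $\Sigma_x\cap\Sigma_y=0$ for general $x,y\in C$. For a bundle $G$ on $C$, let $G^{[2]}$ denote the bundle on $C\times C$ with fibres $H^0(G|_{x+y})$, and also its pullbacks.

Suppose that the claim fails. Then, on some smooth blow-up $Y$ of $C\times C$, there is a line subbundle $\sL^{-1}\subseteq V^*\otimes\sO_Y$ that maps to zero in $G_1^{[2]}$. By \eqref{eq:emb}, its map to $(M^*)^{[2]}$ vanishes nowhere. So the rank two bundle $L_1^{[2]}\otimes\sL$ has a nowhere vanishing section. But $\sL$ is globally generated, and so is $L_1^{[2]}$ because $L_1$ is very ample. Therefore
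$$c_2(L_1^{[2]}\otimes\sL)=c_2(L_1^{[2]})+c_1(L_1^{[2]})\cdot\sL+\sL^2\geq c_2(L_1^{[2]})=\delta(\delta-1)>0.$$
This contradiction proves the claim.

Write a general line bundle of degree $g-2$ as $\xi=\omega_C(-x_1-\dots-x_g)$, and define the $\eta_i$ as in the proof of Proposition \ref{prop:strip}. Then $\eta_i\Sigma_{x_i}$ maps to $H^0(G_1\otimes\xi)$. By the claim, $\Sigma_{x_1}$ generates a subsheaf of $G_1$ of rank $n+1$. Since $X$ is non-degenerate, each further $\Sigma_{x_i}$ raises the rank by at least one until it equals $e$. So the sections of $G_1\otimes\xi$ generate a subsheaf of rank at least $\theta=\min\{e,n+g\}$. Those of $G_i\otimes\xi$ then generate a subsheaf of rank at least $\theta-i+1$.

The bundle $\wedge^2M^*$ has a filtration with quotients $L_i\otimes G_i$ for $1\leq i\leq e$. By Lemma \ref{lem:tau},
$$\tau(L_i\otimes G_i)\leq(d-\deg F_{i-1})-(e+1-i)+2-(\theta-i+1)\leq d-e+2-\theta.$$
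Proposition \ref{prop:glp} now gives $\reg(X)\leq d-e+2-\theta$, as desired.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $b=d-e+1$. Lemma \ref{lem:fil}(1) and \eqref{eq:filbound} give $\reg(X)\leq b$. In case (i), either $b=2$, or $b=3$ and $X$ is not linearly normal. In case (ii), $\sI_X(b-1)$ is not globally generated. So $\reg(X)=b$ in both cases. Conversely, assume that $\reg(X)=b$.

\medskip
\emph{The case $g\geq1$.} Theorem \ref{main1} forces $n=e=2$, so $\wedge^2M^*=M\otimes\det E$. By Proposition \ref{prop:glp}, there is a nonzero map $M^*\to B$ for a general line bundle $B$ of degree $g+1$. Its image has positive degree and is generated by $V^*$, and $|B|$ is a base-point-free pencil. So $V^*\to H^0(B)$ is onto. Its kernel $\Sigma$ has dimension $3$, and $B=M^*/F_\Sigma$ by Lemma \ref{lem:fil}(2).

The plane $\Sigma$ meets every ruling, so it contains a section $\Gamma$ of $X$. The degree $\delta$ of $\Gamma$ satisfies $g=\binom{\delta-1}{2}$. Another choice of $B$ gives another such section $\Gamma'$. The two planes span $\PP^4$, so they meet in a single point. Hence $2\delta-d=\Gamma\cdot\Gamma'\in\{0,1\}$.

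The double point formula for surfaces in $\PP^4$ (\cite[Appendix A, Example 4.1.3]{H}) reads $(d-2)(d-3)=6g$. These equations force $d=5$ and $g=1$. As $E(-x)$ is globally generated, we get $H^1(E)=0$ and $h^0(\Sym^2E)=15=\dim S_2$. A smooth elliptic quintic in $\PP^3$ lies on no quadric, so neither does $X$. Thus $X$ is $3$-regular, whereas $b=4$. This is a contradiction.

\medskip
\emph{The case $g=0$.} We may assume $b\geq4$. By \eqref{eq:filbound}, $M^*$ is the direct sum of copies of $\sO_C(1)$ and a bundle $F$. Here either $F=\sO_C(b-1)$, or $F=\sO_C(\delta_1)\oplus\sO_C(\delta_2)$ with $\delta_1+\delta_2=b$ and $\delta_1,\delta_2\geq2$.

Put $M^+=(M^*/F)^*\subseteq M$ and $E^+=(V\otimes\sO_C)/M^+$, so that $E=E^+/F^*$. Since $H^1(M^+)=0$, the maps $S_m\to H^0(\Sym^mE^+)$ are onto. It follows that $H^1(\sI_X(b-2))$ is the cokernel of the map induced on $H^1$ by
$$u\colon\wedge^2F^*\otimes\Sym^{b-4}E^+\longrightarrow F^*\otimes\Sym^{b-3}E^+.$$
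This cokernel is nonzero by \eqref{eq:reg}. Let $\Lambda=V^*\cap H^0(F)=\Hom(E^+,\sO_C)$. Then $E^+=(\Lambda^*\otimes\sO_C)\oplus E_0$ with $E_0$ ample.

Suppose $\rk F=1$. Then $\Lambda=0$ by \eqref{eq:emb}, and the non-vanishing forces $E^+$ to have a summand $\sO_C(1)$. This summand defines a line $\ell$ on the smooth scroll $\PP(E^+)\subseteq\PP^r$. The ideal sheaf of the divisor $X\subseteq\PP(E^+)$ is $F^*\otimes\sO(-1)$, which restricts to $\sO_\ell(-b)$. So (ii) holds.

Suppose $\rk F=2$. Then $H^1(F^*\otimes\Sym^{b-3}E_0)=0$, so $\Lambda\neq0$. Assume that $\Lambda=kz$, and filter $u$ by the degree in the trivial summand of $E^+$. The graded pieces of $u$ have cokernels $F^*\otimes\Sym^{b-3}E_0$ and $\sF\otimes\Sym^jE_0$, where $\sF$ is the cokernel of the contraction $z\colon\wedge^2F^*\to F^*$. By \eqref{eq:emb}, $\sF$ modulo torsion is $\sO_C$ or $\sO_C(-1)$. So $u$ is onto on $H^1$, a contradiction.

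Hence the linear space $\Lambda$ contains a line $\ell$ of $\PP^r$, and $X\cap\ell$ is the zero scheme of a section of $F\boxtimes\sO_\ell(1)$ on $C\times\ell$. If this scheme is finite, its length is $\deg F=b$, and (ii) holds.

Otherwise $\ell\subseteq X$. If $\ell$ lay in a ruling, \eqref{eq:emb} would give $F=\sO_C(1)^{\oplus 2}$. So $t$ maps $\ell$ isomorphically onto $C$. The inclusions $X\subseteq C\times X\subseteq C\times\PP^r$ give the conormal sequence
$$0\longrightarrow\sN_X^*\longrightarrow t^*M\otimes\sO_X(-1)\longrightarrow t^*\omega_C\longrightarrow0.$$
On $\ell$, the last map factors through $F^*(-1)$, because $C\times\ell\subseteq\PP(E^+)$. So $\sN_X^*|_\ell$ maps onto $\ker(F^*(-1)\to\omega_C)=\sO_\ell(-b)$, and (ii) holds.
\end{proof}

\begin{remark}\label{rem:sharp}
A variety with a $b$-secant line not contained in it has regularity at least $b$. This gives the following cases of equality.

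(1) Let $C$ be a smooth plane curve of degree $\delta\geq3$. Take $E=\sO_C(1)\oplus L$ with $\deg L\geq2g+1$, and $V=H^0(E)$. Then $e=\deg L+1-g$ takes every value $\geq g+2$, and $d-e+1-g=\delta$. The lines in the plane of $C$ are $\delta$-secant to $X$. So equality holds in Theorem \ref{main1}. The example also shows that Theorem \ref{main2} needs some hypothesis on the degree.

(2) Let $C$ have a $g^1_2$, and let $e\geq2$. Take $B=(e-1)g^1_2$ if $e-1\leq g$, and any $B$ of degree $e-1+g$ otherwise. Then $h^0(B)=e$ and $\deg B=e-1+\min\{g,e-1\}$. Let $Z$ be a reduced divisor of large degree, and let $V\subseteq H^0(B(Z))$ be spanned by $H^0(B)$ and two general sections. The subspace $H^0(B)$ separates all length two subschemes outside a one-dimensional family, and it vanishes on only finitely many. So $V$ embeds $C$. The divisor $Z$ lies on a line, and $\deg Z=d-e+1-\min\{g,e-1\}$. Hence Theorem \ref{main2} is sharp for $n=1$.

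(3) Let $(L_1,V_1)$ be as in (2) with $e=2$, and let $L_2,\dots,L_n$ have degree $\geq2g+1$. Put $E=\bigoplus L_i$ and $V=V_1\oplus\bigoplus_{i\geq2}H^0(L_i)$. Then $X$ has a secant line of order $\deg L_1-2=d-e-(n-1)g$. So, for all large $d$, Theorem \ref{main2} is sharp when $n=2$ and $e\geq g+3$, and when $g=1$ and $e\geq2n$.
\end{remark}

\begin{remark}\label{rem:open}
Theorem \ref{main2} and Remark \ref{rem:sharp}(2) show that, for $d$ large, \eqref{eq:noma} is the best bound for scrolls that depends only on $d$, $e$ and $g$. We have proved it for $n\geq2$ except when
$$n\leq g+1,\qquad e<n+g\qquad\text{and}\qquad d\leq3g(e+1)$$
all hold. In that range we only have Theorem \ref{main1}, and we do not know whether \eqref{eq:noma} always holds. Nor do we claim that our bounds are optimal for a fixed dimension $n\geq3$ when $g\geq2$.
\end{remark}

\end{document}
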